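# An integral test for the well-posedness of repelling particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ordered diffusing particles with repulsion $H_{ij}/(x_i-x_j)$. Graczyk and Małecki proved strong well-posedness when the repulsion is strong enough to prevent collisions. Recent work allows collisions, provided that $H$ dominates a multiple of the variance at collisions. We remove this requirement and find the exact condition. For identical particles, under mild standing assumptions, the system is well posed from every initial state if and only if two conditions hold: $\int_0^1H(z-r,z+r)\,dr/r=\infty$ for almost every $z$ with $\sigma(z)\neq0$, and there is no point at which noise, drift and interaction all vanish. We also treat unequal particles and weaken the known non-collision conditions.

## 1. Introduction

Let $p\ge2$ and $W=\{x\in\mathbb R^p:x_1<\dots<x_p\}$. We consider

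$$dX_i=\sigma_i(X_i)\,dB_i+b_i(X)\,dt+\sum_{j\ne i}\frac{H_{ij}(X)}{X_i-X_j}\,dt,\qquad X(t)\in\overline W. \tag{1}$$

The $B_i$ are independent Brownian motions. All coefficients are continuous, and $H_{ij}=H_{ji}\ge0$ on $\overline W$.

A *solution* is a continuous adapted process on $[0,\infty)$ which lies in $W$ for almost every $t$, has locally integrable interaction terms, and satisfies (1). Allowing an improper drift integral at time $0$ adds no solutions, because the sum of the first $m$ equations contains interaction terms of only one sign. We call (1) *well posed* if it has a pathwise unique strong solution from every point of $\overline W$.

### Known results

Graczyk and Małecki [GM] treat $b_i=b_i(x_i)$ and $H_{ij}=H_{ij}(x_i,x_j)$. They prove well-posedness and absence of collisions under a regularity condition (C1), a growth condition (C2), and the following conditions.

* **(A1)** The force $H_{ij}(x,y)/(y-x)$ does not increase when $[x,y]$ is enlarged.
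* **(A2)** $\sigma_i^2(x)+\sigma_j^2(y)\le4H_{ij}(x,y)+c(x-y)^2$.
* **(A3)** For $i<j<k$ and $x<y<z$,
$$H_{ij}(x,y)(y-x)+H_{jk}(y,z)(z-y)\le H_{ik}(x,z)(z-x)+c(z-y)(z-x)(y-x).$$
* **(A4)** The locations at which all $\sigma_i$ and $H_{ij}$ of a colliding block vanish are isolated, and the block has nonzero total drift there.
* **(A5)** $b_i\le b_j$ for $i<j$.

Systems with collisions were constructed by Cépa and Lépingle [CL1] for constant $H$, and by Jourdain and Kahn [JK] for a range of $\beta$-Wishart systems. The strongest results I know are the following.

* Małecki [M] proves weak existence when colliding particles have equal variances, in two regimes. In the first, $H_{ij}>0$ at collisions. In the second, he assumes the dominance condition (D1), $H_{ij}\ge\gamma(\sigma_i^2+\sigma_j^2)$ near collisions, together with a sign condition (D2) and an escape condition (D3) on the drift. Further hypotheses give strong uniqueness.
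* Lenczewska, Małecki and Sołtysiak [LMS] prove well-posedness of the squared Bessel system $\sigma(x)=2\sqrt{|x|}$, $H=\kappa(|x|+|y|)$, for every $\kappa>0$ and every constant drift. This had been left open in [M].
* Andraus, Hufnagel and Małecki [AHM] describe the collisions when there is one common $\sigma$, and both $\sigma$ and $H$ are strictly positive.

### What is new

All these existence results are sufficient conditions, and all require $H>0$ at every collision where noise is present. This paper proves the following.

1. The exact requirement is an almost-everywhere integral test. We prove both sufficiency and necessity (Theorems 2–4). The function $H$ may vanish on a Cantor set of collision locations, or even at all of them.
2. Well-posedness needs none of (A2), (A3), (A5), (D1), (D2), nor equality of variances. Conditions (A1) and (A4) are weakened. The well-posedness theorems of [GM] and [LMS] are special cases.
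3. For non-collision, (A3) and (A5) matter only at degenerate points (Theorem 5). For nearest-neighbour repulsion with variable $\sigma_i$, we obtain the optimal constant for every $p$.

The paper [M] also covers other root systems, time-dependent coefficients and configuration-dependent $\sigma_i$. We do not treat these.

## 2. Results

For $i<j$, put $K_{ij}(x)=H_{ij}(x)/(x_j-x_i)$ if $x_i<x_j$. If $x_i=x_j$, put

$$K_{ij}(x)=\liminf_{x'\to x,\ x'_i<x'_j}K_{ij}(x')\in[0,\infty].$$

Thus $K_{ij}$ is lower semicontinuous on $\overline W$. We set $\operatorname{sgn}0=0$.

**Standing assumptions.** Conditions (S1)–(S3) are required on each bounded set, with $\rho$ and $C$ depending on the set.

* **(S1)** $|\sigma_i(a)-\sigma_i(a')|^2\le\rho(|a-a'|)$ for $a\neq a'$, where $\rho>0$ is Borel and $\int_0^\varepsilon dr/\rho(r)=\infty$ for all $\varepsilon>0$.
* **(S2)** $\sum_i\operatorname{sgn}(x_i-y_i)(b_i(x)-b_i(y))\le C|x-y|$.
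* **(S3)** $K_{ij}(y)\le K_{ij}(x)+C(1+K_{ij}(x))|x-y|$ whenever $y_i\le x_i<x_j\le y_j$.
* **(S4)** The functions $\sum_i\sigma_i^2(x_i)+2x\cdot b(x)$ and $H_{ij}(x)$ are at most $c(1+|x|^2)$.

These follow from (C1), (C2) and (A1) of [GM]. Condition (S3) also holds, with no monotonicity, if $H_{ij}$ is locally Lipschitz and positive on $\{x_i=x_j\}$. Indeed, in that case $K_{ij}(y)-K_{ij}(x)\le C|x-y|/(x_j-x_i)$ and $1/(x_j-x_i)\le C(1+K_{ij}(x))$.

Following the strategy of [CL1], we first allow reflection. The *relaxed system* is

$$dX_i=\sigma_i(X_i)dB_i+\Big(b_i+\sum_{j<i}K_{ji}-\sum_{j>i}K_{ij}\Big)(X)\,dt+dL_{i-1}-dL_i. \tag{2}$$

Here $X\in\overline W$, each $K_{ij}(X)$ is locally integrable in time, and $L_0=L_p=0$. For $1\le i<p$, the process $L_i$ is continuous, adapted and nondecreasing. It starts at $0$, and $dL_i$ is carried by $\{X_i=X_{i+1}\}$. Every solution of (1) solves (2) with $L=0$.

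**Theorem 1.** *From every point of $\overline W$, system (2) has a pathwise unique, non-exploding strong solution. In particular, any solution of (1) is strong and pathwise unique.*

To decide when this process solves (1), define

$$Z_i=\{z:\sigma_i(z)=\sigma_{i+1}(z)=0\},\qquad k_i(z,r)=K_{i,i+1}(\underbrace{z-r,\dots,z-r}_{i},z+r,\dots,z+r).$$

In the setting of [GM], $k_i(z,r)=H_{i,i+1}(z-r,z+r)/(2r)$. We use two alternative conditions. The Hölder exponent in the first may be any positive number.

* **(I$_i$)** The functions $\sigma_i,\sigma_{i+1}$ are locally Hölder, and $\int_0^1k_i(z,r)\,dr=\infty$ for almost every $z\notin Z_i$.
* **(P$_i$)** There is a countable set $N_0$ such that $H_{i,i+1}(x)>0$ whenever $x_i=x_{i+1}\notin Z_i\cup N_0$.

A *cluster* of $x\in\partial W$ is a maximal set $I=\{k,\dots,l\}$, $k<l$, of indices with a common coordinate $z$. We call $z$ its *location*. At and near $x$, define the external drifts and their mean:

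$$F_j=b_j+\sum_{n\notin I}\frac{H_{jn}}{x_j-x_n}\quad(j\in I),\qquad \bar F_I=\frac1{|I|}\sum_{j\in I}F_j.$$

Call $x\in\partial W$ *sticky* if each of its clusters satisfies $\sigma_j(z)=0$ for all $j\in I$, and

$$\sum_{j=k}^m\big(F_j(x)-\bar F_I(x)\big)\ \ge\sum_{k\le j\le m<n\le l}K_{jn}(x)\qquad(k\le m<l). \tag{3}$$

In words, the clusters feel no noise, and the external forces hold them together against their repulsion.

* **(T)** There is a Lebesgue-null set $N$ such that every sticky configuration has a cluster $I$ located in $N$ with $\bar F_I\ne0$.

Condition (T) holds trivially if there are no sticky configurations.

**Theorem 2 (sufficiency).** *Assume (T), and for each $i<p$ assume (I$_i$) or (P$_i$). Then (1) is well posed.*

**Theorem 3 (necessity).** *Suppose that, for some $i$, the functions $\sigma_i,\sigma_{i+1}$ are locally Hölder and the set*

$$\Big\{z:\ \sigma_i(z)\sigma_{i+1}(z)\neq0,\ \int_0^1k_i(z,r)\,dr<\infty\Big\}$$

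*has positive measure. Then there is a point of the open chamber $W$ from which (1) has no solution.*

**Theorem 4 (characterisation).** *Let all $\sigma_i$ be locally Hölder.*

*(a) If the $\sigma_i$ have no zeros, then (1) is well posed if and only if $\int_0^1k_i(z,r)\,dr=\infty$ for every $i$ and almost every $z$.*

*(b) Let $\sigma_i=\sigma$, $b_i=b(x_i)$ and $H_{ij}=H(x_i,x_j)$, where $H$ is symmetric and satisfies (A1). Suppose that $G=\{z:\sigma(z)=0,\ H(z,\cdot)\equiv0\}$ is Lebesgue-null, as it is when $\sigma\ne0$ almost everywhere. Then (1) is well posed if and only if $b$ has no zero in $G$ and*

$$\int_0^1H(z-r,z+r)\,\frac{dr}r=\infty\quad\text{for almost every $z$ with }\sigma(z)\ne0.$$

For a set $I$ of $m\ge2$ consecutive indices, put $u_j=x_j-\frac1m\sum_{n\in I}x_n$ and

$$S=\sum_{j\in I}u_j^2,\qquad P=\Big(1-\frac1m\Big)\sum_{j\in I}\sigma_j^2+2\sum_{\substack{j<n\\ j,n\in I}}H_{jn},\qquad Q=\frac1S\sum_{j\in I}\sigma_j^2u_j^2.$$

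**Theorem 5 (non-collision).** *Suppose that every $\xi\in\partial W$ has a cluster $I$ for which one of the following holds at all $x\in W$ near $\xi$:*

*(a) $P(\xi)>0$, and $P-2Q\ge-CS^{a}$ for some $a>0$;*

*(b) $P-2Q\ge-CS$, and $F_n-F_j\ge-C(x_n-x_j)$ for all $j<n$ in $I$.*

*Then every solution of (1) almost surely lies in $W$ for all $t>0$.*

Throughout, $c$ and $C$ are positive constants that may change from line to line. We use standard semimartingale calculus [RY], including Itô's formula for functions with Lipschitz derivative. We also use the identity

$$\int1_{\{Y=0\}}\,d\langle Y\rangle=0 \tag{4}$$

for real continuous semimartingales $Y$. By (4), for almost every $t$, all particles belonging to a cluster of $X(t)$ have $\sigma_j(X_j)=0$.

## 3. Proof of Theorem 1

By (S1), there are bounded Borel functions $h_n\ge0$, vanishing outside $(0,1/n)$, such that

$$\int h_n=1,\qquad h_n\rho\le1/n. \tag{5}$$

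### Uniqueness

We extend the $\ell^1$ argument of [GM]. First, (S3) remains true when $x_i=x_j$ and $K_{ij}(x)<\infty$. To see this, choose $x^n\to x$ with $x_i^n<x_j^n$ and $K_{ij}(x^n)\to K_{ij}(x)$. Form $y^n$ by lowering the first $i$ coordinates of $y$ by $|x^n-x|$ and raising the others by the same amount. Apply (S3) to $x^n,y^n$ and use lower semicontinuity at $y$.

Let $(X,L)$ and $(X',L')$ solve (2) with the same noise and initial point. Stop them when either leaves a large ball. Put $Y=X-X'$ and $s_i=\operatorname{sgn}Y_i$.

Apply Itô's formula to the even functions $f_n$ with $f_n(0)=0$ and $f_n''=h_n(|\cdot|)$. By (5), the limit $n\to\infty$ gives $d|Y_i|=s_i\,dY_i$.

In $d\|Y\|_1$, the pair $i<j$ contributes

$$(s_j-s_i)\big(K_{ij}(X)-K_{ij}(X')\big)\,dt.$$

If $s_j>s_i$, then $X_i\le X_i'\le X_j'\le X_j$. By (S3), the contribution is then at most $C(1+K_{ij}(X'))\|Y\|_1dt$. The case $s_j<s_i$ is symmetric.

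The reflection contributes $\sum_i(s_{i+1}-s_i)(dL_i-dL_i')$. This is nonpositive: $X_i=X_{i+1}$ implies $Y_{i+1}\le Y_i$, and $X_i'=X_{i+1}'$ implies $Y_{i+1}\geq Y_i$.

Using (S2) for the remaining drift, we find that $e^{-\Gamma}\|Y\|_1$ is a local supermartingale, where

$$\Gamma_t=C\int_0^t\Big(1+\sum_{i<j}\big(K_{ij}(X)+K_{ij}(X')\big)\Big)ds<\infty.$$

It is nonnegative and starts at $0$. Hence $X=X'$, and then $L=L'$ by (2).

### Existence

Put

$$K^n_{ij}(x)=n\wedge\inf_{y\in\overline W}\big(K_{ij}(y)+n|x-y|\big).$$

These bounded continuous functions increase to $K_{ij}$. By Dini's theorem, the convergence is locally uniform on $\{x_i<x_j\}$. Let $0\le\theta_n\le1$ be continuous, compactly supported, and equal to $1$ on $\{|x|\le n\}$.

An SDE with bounded continuous coefficients and normal reflection in a convex domain has a weak solution [T]. So (2), with coefficients $\theta_n\sigma_i$, $\theta_n^2b_i$ and $K^n_{ij}$, has a weak solution $(X^n,L^n,B^n)$. Write it as

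$$X_i^n=U_i^n+A^n_{i-1}-A^n_i,\qquad A^n_m=L^n_m+\sum_{i\le m<j}\int_0^\cdot K_{ij}^n(X^n)\,dt.$$

Here $U^n$ collects the initial point, the stochastic integral and the $b$-term.

The reflection does not contribute to $d|X^n|^2$, and $(x_j-x_i)K^n_{ij}\le H_{ij}$. Thus (S4) and Gronwall's lemma give

$$\mathbb P\Big(\sup_{t\le T}|X^n|>R\Big)\le C_T/R^2$$

uniformly in $n$. It follows that $(U^n)$ is tight.

Work on the event $\{\sup_{t\le T}|X^n|\le R\}$, and fix $s<t\le T$. Put $a_m=A_m^n(t)-A_m^n(s)$, and let $w$ be the largest oscillation of a coordinate of $U^n$ on $[s,t]$. The $m$-th gap is

$$X^n_{m+1}-X^n_m=U^n_{m+1}-U^n_m+2A^n_m-A^n_{m-1}-A^n_{m+1}.$$

While this gap exceeds $\delta$, we have $dA_m^n\le C_R\delta^{-1}dt$. Split $[s,t]$ at the last time, if there is one, at which the gap is at most $\delta$. This gives

$$2a_m-a_{m-1}-a_{m+1}\le\delta+2w+2C_R(t-s)/\delta.$$

Take $\delta=\sqrt{t-s}$. Since $a_0=a_p=0$, the discrete maximum principle yields $a_m\le C(w+\sqrt{t-s})$. Hence $(X^n,U^n,A^n,B^n)$ is tight.

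Pass to a subsequence and a Skorokhod representation, with locally uniform limit $(X,U,A,B)$. The process $B$ is a Brownian motion for the filtration generated by the limit. Convergence of stochastic integrals [KP] gives $dU_i=\sigma_i(X_i)dB_i+b_i(X)dt$. By Fatou's lemma and $K^n\uparrow K$, the process

$$L_m:=A_m-\sum_{i\le m<j}\int_0^\cdot K_{ij}(X)\,dt$$

is finite and nondecreasing. On a compact interval where $X_m<X_{m+1}$, the process $L_m^n$ is eventually constant and the integrands converge uniformly. So $L_m$ is constant there.

Thus (2) has a weak solution. Weak existence and pathwise uniqueness imply that every solution is strong, by the Yamada–Watanabe theorem in the general form of [K]. ∎

## 4. Three lemmas

From now on $X$ solves (2), and $V_i$ is the finite-variation part of $X_i$. Fix a smooth $\psi:\mathbb R\to[0,1]$ which equals $1$ on $[-\frac14,\frac14]$ and is supported in $(-\frac12,\frac12)$.

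The first lemma extends a familiar fact about a single zero of $\sigma$, used for example in [LMS].

**Lemma 1.** *Let $Z\subset\{\sigma_i=0\}$ be compact, and let $\Phi(a)=\int_0^a1_Z$. Then $d\Phi(X_i)=1_Z(X_i)\,dV_i$. In particular, $1_Z(X_i)\,dV_i=0$ if $Z$ is Lebesgue-null.*

*Proof.* Put $\phi_n(a)=\int_{\operatorname{dist}(a,Z)}^\infty h_n$. These Lipschitz functions converge boundedly to $1_Z$. By (S1) and (5), $|\phi_n'|\sigma_i^2\le1/n$ almost everywhere. Apply Itô's formula to a primitive of $\phi_n$. The second-order term tends to $0$. The stochastic integral tends to $\int(1_Z\sigma_i)(X_i)\,dB_i=0$. ∎

The next lemma is in the spirit of the boundary property of Reiman and Williams [RW].

**Lemma 2.** *Let $Y$ be a continuous semimartingale in $\mathbb R^d$, with finite-variation part $V$ and covariation $a_t\,dt$, where $a$ is continuous. Almost surely, $1_{\{Y=0\}}dV$ vanishes on every open set of times on which $1_{\{Y\ne0\}}/|Y|$ is locally integrable. The set $\{t:\operatorname{rank}a_t\ge2\}$ is such a set.*

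*Proof.* Let $\chi_\varepsilon(y)=y\,\psi(|y|/\varepsilon)$. As $\varepsilon\to0$, we have $\chi_\varepsilon\to0$, and its derivative converges boundedly to $1_{\{y=0\}}\mathrm{Id}$. Its second derivatives are bounded by $C1_{\{0<|y|\le\varepsilon\}}/|y|$.

Apply Itô's formula on a rational interval $[s,t]$. On the event $\{\int_s^t1_{\{Y\neq0\}}|Y|^{-1}du<\infty\}$, the limit is $\int_s^t1_{\{Y=0\}}dY=0$. The martingale part of this integral vanishes by (4). This proves the first claim.

For $f_\varepsilon(y)=(\varepsilon^2+|y|^2)^{1/2}$, we have $|\nabla f_\varepsilon|\le1$ and

$$\operatorname{tr}(a\nabla^2f_\varepsilon)\ge q/f_\varepsilon,\qquad q:=\operatorname{tr}a-\lambda_{\max}(a).$$

Itô's formula, localisation and monotone convergence give $\int_0^t1_{\{Y\ne0\}}\,q\,|Y|^{-1}du<\infty$. The process $q$ is continuous, and it is positive exactly when $\operatorname{rank}a\ge2$. ∎

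The third lemma is a potential estimate which holds however strong or irregular the repulsion is. It is used for both sufficiency and necessity. The harmonic function in its proof is of the type used by Varadhan and Williams [VW].

For a fixed $i$, write

$$x=X_i,\qquad y=X_{i+1},\qquad g=y-x,\qquad A=L_i+\int_0^\cdot K_{i,i+1}(X)\,dt.$$

**Lemma 3.** *Let $\{i,i+1\}$ be a cluster of $\xi$, located at $z_0$. Suppose that $\sigma_i,\sigma_{i+1}$ are Hölder and nonzero near $z_0$. Then there are $r_0,C>0$ with the following property.*

*Let $0<\varepsilon\le r\le r_0$, $s\ge0$ and $z\in J_r:=[z_0-r,z_0+r]$. Put $\tau=\inf\{t\ge s:|X(t)-\xi|\ge r\}$ and $D=|x-z|+|y-z|+\varepsilon$. Then*

$$\mathbb E\int_s^\tau\Big(\frac{\varepsilon}{D^3}\,dt+\frac{g+\varepsilon}{D^2}\,dA\Big)\le C\Lambda(z),\qquad\Lambda(z):=1+\mathbb E\log^+\frac r{|X_i(s)-z|}. \tag{6}$$

*Moreover, $\int_{J_r}\Lambda^2\,dz\le Cr$. The constants do not depend on $X(0)$.*

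*Proof.* Near $\xi$, the other particles stay away from the pair. So

$$dx=\sigma_i(x)dB_i+\beta_1dt-dA,\qquad dy=\sigma_{i+1}(y)dB_{i+1}+\beta_2dt+dA, \tag{7}$$

with bounded $\beta_1,\beta_2$. Let $\alpha\in(0,1]$ be a Hölder exponent. Put $s_1=|\sigma_i(z)|$ and $s_2=|\sigma_{i+1}(z)|$, and define a point of the upper half-plane by

$$\zeta=(\zeta_1,\zeta_2)=\frac1{\sqrt{s_1^2+s_2^2}}\Big(\frac{s_2}{s_1}(x-z)+\frac{s_1}{s_2}(y-z),\ g+\varepsilon\Big).$$

Then $|\zeta|\asymp D$. In these coordinates, $s_1^2\partial_x^2+s_2^2\partial_y^2$ is the Laplacian. The constant vector $v=(\partial_y-\partial_x)\zeta$ has $v_2>0$. Set

$$f=\log|\zeta|-\frac{v_1}{v_2}\arg\zeta,\qquad \arg\zeta\in(0,\pi).$$

This function is harmonic in $\zeta$. Uniformly in $z$ and $\varepsilon$, we have $e^f\asymp D$, $|\nabla f|\asymp D^{-1}$ and $|\nabla^2f|\le CD^{-2}$. Also

$$(\partial_y-\partial_x)f=\frac{|v|^2}{v_2}\,\frac{\zeta_2}{|\zeta|^2}\ge c\,\frac{g+\varepsilon}{D^2}.$$

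Let $\varphi(t)=t+e^{\alpha t/2}+\delta\varepsilon e^{-t}$. Since $D\ge\varepsilon$, we can fix $\delta>0$ so that $\delta\varepsilon e^{-f}\le\frac12$. In the ball $|X-\xi|\le r$ we have $D\le5r$, and therefore

$$\tfrac12\le\varphi'(f)\le C,\qquad\varphi''(f)\ge c(D^{\alpha/2}+\varepsilon/D),\qquad\varphi(f)=\log D+O(1).$$

By harmonicity and Hölder continuity, the $dt$-coefficient in Itô's formula for $\varphi(f)$ is at least

$$-CD^{\alpha-2}+cD^{\alpha/2-2}+c\,\varepsilon D^{-3}.$$

For small $r_0$ this is at least $c\,\varepsilon D^{-3}$. The $dA$-coefficient is at least $c(g+\varepsilon)D^{-2}$.

The increment of $\varphi(f)$ between $s$ and any time in $[s,\tau]$ is at most $C+\log^+(r/|X_i(s)-z|)$. The stochastic integrand is bounded, because $D\ge\varepsilon$. Taking expectations at $\tau\wedge n$ and letting $n\to\infty$ gives (6).

The last claim follows from Jensen's inequality and $\int_{\mathbb R}(\log^+(r/|z|))^2dz=4r$. ∎

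## 5. Proof of Theorem 2

Keep the notation $x,y,g$, and define

$$\ell_i=\int_0^\cdot1_{\{g=0\}}\,d(V_{i+1}-V_i).$$

By Tanaka's formula and (4), $\ell_i$ is half the local time of $g$ at $0$. In particular, it is nondecreasing.

**Proposition.** *If (I$_i$) or (P$_i$) holds, then $\ell_i\equiv0$.*

*Proof.* Write $\ell=\ell_i$.

**Step 1: $d\ell$ does not charge $\{x\in Z_i\}$.**

Let $Z\subset Z_i$ be compact. By Lemma 1, the process $\Psi=\Phi(y)-\Phi(x)$ is continuous and of finite variation, with

$$d\Psi=1_Z(y)dV_{i+1}-1_Z(x)dV_i.$$

Any continuous function of finite variation satisfies $1_{\{\Psi=0\}}d\Psi=0$. Since $\{g=0\}\subset\{\Psi=0\}$, we get $1_Z(x)\,d\ell=0$. Now exhaust the closed set $Z_i$ by compact sets.

**Step 2: $d\ell$ does not charge $\{x\in N\}$ if $N$ is a single point. Under (I$_i$), the same holds for every compact null set $N$.**

Consider the times at which $x=y\in N$. Split them according to the cluster $I\ni i$ and the set $J=\{j\in I:\sigma_j(x)\ne0\}$. Let $\mathcal T$ be one of these finitely many sets of times.

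*Case $|J|\le1$.* For $j\in I\setminus J$, Lemma 1 applied to $N\cap\{\sigma_j=0\}$ shows that $dV_j=0$ on $\mathcal T$. If $|J|=1$, then $\mathcal T$ is Lebesgue-null by (4). The internal forces cancel, so on $\mathcal T$ we have $\sum_{j\in I}dV_j=\sum_{j\in I}F_j\,dt=0$. Thus the remaining $dV_j$ also vanishes on $\mathcal T$.

*Case $|J|\ge2$ and $|I|\ge3$.* Let $Y$ be the orthogonal projection of $(X_j)_{j\in I}$ onto the hyperplane of vectors with zero sum. Since $|I|\geq 3$, the projections of any two coordinate vectors are linearly independent. So on $\mathcal T$ we have $Y=0$, and the covariation has rank at least $2$. Lemma 2 gives $d\ell=0$ on $\mathcal T$.

*Case $J=I=\{i,i+1\}$.* If $N=\{z\}$, apply Lemma 2 to $(x-z,y-z)$.

For general $N$, under (I$_i$), cover the relevant configurations by countably many open balls from Lemma 3. It suffices to treat the corresponding intervals $[s,\tau]$ with $s$ rational. On them, $d\ell=2\cdot1_{\{g=0\}}dA$ by (7) and (4).

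If $g=0$ and $|x-z|\le\varepsilon$, then $(g+\varepsilon)D^{-2}\ge1/(9\varepsilon)$. Integrate (6) over the points $z\in J_r$ within distance $\varepsilon$ of $N$. This gives

$$\mathbb E\int_s^\tau1_{\{x=y\in N\}}\,dA\le C\int_{J_r\cap\{\operatorname{dist}(\cdot,N)\le\varepsilon\}}\Lambda(z)\,dz.$$

The right side tends to $0$ with $\varepsilon$, because $N$ is compact and null.

**Step 3: conclusion under (P$_i$).**

On the open set of times where $H_{i,i+1}(X)>0$, the function $1_{\{g>0\}}/g$ is locally integrable, because $K_{i,i+1}(X)$ is. By Lemma 2, $d\ell=0$ there. Steps 1 and 2 cover all other collision times.

**Step 4: conclusion under (I$_i$).**

Write $K=K_{i,i+1}(X)$. By localisation, we may work up to a bounded stopping time $\tau$ before which $X$, $\int K\,dt$ and the total variations of the $V_j$ are bounded. Put

$$\mu(E)=\mathbb E\int_0^\tau1_E(x)\,d\ell.$$

By Steps 1 and 2, this finite measure is absolutely continuous and vanishes on $Z_i$. We show that its density is zero almost everywhere outside $Z_i$.

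On the open half-plane $\{(x,y):x<y\}$, define finite measures

$$\nu(E)=\mathbb E\int_0^\tau1_E(x,y)\,dt,$$

$$\eta(E)=\mathbb E\Big[\int_0^\tau1_E(x,y)\big(|dV_i|+|dV_{i+1}|\big)+g_01_E(x_0,y_0)+g_\tau1_E(x_\tau,y_\tau)\Big].$$

Let $\alpha$ be a Hölder exponent on the relevant bounded set. For $0<r\le1$, put

$$\Delta(z,r)=\{z-r\le x<y\le z+r\},\qquad w(z,r)=\int_{\Delta(z,r)}\big(g\,r^{-3}+r^{\alpha-2}\big)\,d\nu.$$

We claim that, for $z\notin Z_i$,

$$\frac{\mu([z-r/4,z+r/4])}r\le C\,\frac{\eta(\Delta(z,r))}r+C\,w(z,r), \tag{8}$$

where $C$ does not depend on $r$.

To prove this, put

$$\lambda=\frac{\sigma_{i+1}^2(z)}{\sigma_i^2(z)+\sigma_{i+1}^2(z)},\qquad u=\lambda x+(1-\lambda)y-z,\qquad\chi=g\,\psi(g/r)\,\psi(u/r).$$

In $\{g>0\}$, the function $\chi$ is supported in $\Delta(z,r)$. There it satisfies

$$0\le\chi\le g,\qquad|\nabla\chi|\le C,\qquad|\chi_{gg}|+|\chi_{uu}|\le Cg/r^2,\qquad|\chi_{ug}|\le C/r.$$

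The choice of $\lambda$ gives $|d\langle u,g\rangle|\le Cr^\alpha dt$ on $\Delta(z,r)$.

On $\{g=0\}$, we have $\chi_u=0$ and $\chi_g=\psi((x-z)/r)$. The second-order terms vanish there by (4). So the times with $g=0$ contribute exactly $\int\psi((x-z)/r)\,d\ell$ to Itô's formula for $\chi$. Taking expectations and bounding all other terms proves (8).

Next we show that

$$\eta(\Delta(z,r))/r\to0\quad\text{as }r\to0,\text{ for almost every }z. \tag{9}$$

Restrict $\eta$ to $\{g\le1/n\}$ and project it onto the $x$-axis. Let $f_n$ be the density of the absolutely continuous part of this projection. By the differentiation theorem for measures, the upper limit in (9) is at most $2f_n(z)$ almost everywhere. But $\int f_n\le\eta(0<g\le1/n)\to0$. This proves (9).

Finally, if $(x,y)\in\Delta(z,r)$, then (S3) gives $k_i(z,r)\le C(1+K)$. For fixed $(x,y)$ and $r$, the set of such $z$ has length at most $2r$, and it is empty if $r<g/2$. By Tonelli's theorem,

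$$\int_{\mathbb R}\int_0^1k_i(z,r)\,w(z,r)\,dr\,dz\le C\,\mathbb E\int_0^\tau(1+K)\,1_{\{0<g\le2\}}\int_{g/2}^1\big(gr^{-2}+r^{\alpha-1}\big)\,dr\,dt.$$

The inner integral on the right is at most $2+1/\alpha$, so both sides are finite.

For almost every $z\notin Z_i$, we therefore have $\int_0^1k_iw\,dr<\infty$ and $\int_0^1k_i\,dr=\infty$. Since $k_i(z,\cdot)$ is bounded on each interval $[\delta,1]$, this forces $\liminf_{r\to0}w(z,r)=0$. By (8) and (9), the density of $\mu$ vanishes almost everywhere. ∎

### Completion of the proof

We now know that $\ell_i\equiv0$ for all $i$. Let $L_i^s$ be the part of $L_i$ which is singular with respect to $dt$. Taking singular parts in $d\ell_i=0$ gives

$$2\,dL_i^s=1_{\{X_i=X_{i+1}\}}\big(dL^s_{i-1}+dL^s_{i+1}\big).$$

So the sequence $i\mapsto L_i^s(t)$ is convex and nonnegative, and it vanishes at $0$ and $p$. It is therefore zero. Hence $dL_i=\lambda_i\,dt$ with $\lambda_i\ge0$, and $dV_i=v_i\,dt$.

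For almost every $t$, each cluster $I=\{k,\dots,l\}$ of $X(t)$ has the following properties:

* $\sigma_j(X_j)=0$ for $j\in I$, by (4);
* the $v_j$, $j\in I$, are equal, by the Proposition;
* $\lambda_{k-1}=\lambda_l=0$.

Summing (2) over $I$ shows that the common velocity is $\bar F_I$. Summing over $k\le j\le m$ then gives

$$\sum_{j=k}^m(F_j-\bar F_I)=\sum_{k\le j\le m<n\le l}K_{jn}+\lambda_m.$$

Thus, for almost every $t$, either $X(t)\in W$ or $X(t)$ is sticky.

Take the set $N$ in (T) to be Borel. Consider the finite measure

$$E\mapsto\mathbb E\int_0^\infty e^{-t}\,1_E(X_j)\,1_{\{v_j\ne0\}}\,dt.$$

By Lemma 1, it vanishes on compact subsets of $N\cap\{\sigma_j=0\}$, hence on that whole set. So for almost every $t$, every cluster located in $N$ has $\bar F_I=0$.

By (T), the time spent in sticky configurations is therefore zero. Hence $X(t)\in W$ for almost every $t$. Since $L$ is absolutely continuous and carried by the collision times, $L=0$. So $X$ solves (1), and Theorem 1 completes the proof. ∎

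## 6. Proofs of Theorems 3 and 4

### Proof of Theorem 3

We show that keeping the pair ordered in a ball of radius $r$ requires a push of order $r$, while the repulsion supplies only $o(r)$.

By Egorov's theorem, the set in the statement contains a compact set $E$ of positive measure such that

$$\omega(r):=\sup_{z\in E}\int_0^r\big(1+k_i(z,\varepsilon)\big)\,d\varepsilon\to0\qquad(r\to0).$$

Let $z_0\in E$ be a density point of $E$. Let $\xi$ be a configuration whose only cluster is $\{i,i+1\}$, located at $z_0$.

Suppose that (1) has a solution from $\xi+r^2e_{i+1}\in W$ for every small $r$, where $e_{i+1}$ is the coordinate vector. Use the notation of Lemma 3 with $s=0$. Now $dA=K\,dt$, where $K=K_{i,i+1}(X)$, and $g>0$ for almost every $t$.

**Lower bound.** Put $\tau'=\tau\wedge r^2$. The drift of $|X-\xi|^2$ is bounded before $\tau$, because the singular pair contributes just $2H_{i,i+1}$. Hence

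$$r^2\,\mathbb P(\tau\le r^2)\le r^4+C\,\mathbb E\tau'.$$

Also $r^2\,\mathbb P(\tau>r^2)\le\mathbb E\tau'$. Adding these inequalities gives $\mathbb E\tau'\ge cr^2$ for small $r$.

Before $\tau$ we have $g\le2r$, and the drift of $g^2$ is at least $\sigma_i^2(x)+\sigma_{i+1}^2(y)-Cg\ge c$. Therefore

$$2r\,\mathbb Eg_{\tau'}\ge\mathbb Eg_{\tau'}^2\ge cr^2.$$

On the other hand, (7) gives $\mathbb Eg_{\tau'}\le Cr^2+2\,\mathbb EA_\tau$. For small $r$, we conclude that

$$\mathbb EA_\tau\ge cr. \tag{10}$$

**Upper bound.** At a time before $\tau$ with $g>0$, let $M=[x+g/4,\,y-g/4]\subset J_r$. Call the time *bad* if $|M\setminus E|\ge g/4$, and *good* otherwise. For $z\in M$ we have $D=g+\varepsilon$.

Letting $\varepsilon\to0$ in (6) gives

$$\mathbb E\int_0^\tau1_{\{z\in M\}}\,g^{-1}\,dA\le C\Lambda(z).$$

Integrate over $z\in J_r\setminus E$ and use the Cauchy–Schwarz inequality. Since $z_0$ is a density point,

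$$\mathbb E\int_0^\tau1_{\rm bad}\,dA\le C\int_{J_r\setminus E}\Lambda\le C\big(r\,|J_r\setminus E|\big)^{1/2}=o(r).$$

At a good time, consider the pairs $(z,\varepsilon)\in(M\cap E)\times[g/8,g/4]$. They form a set of area at least $g^2/32$. Each satisfies $x\le z-\varepsilon<z+\varepsilon\le y$, so (S3) gives $K\le C(1+k_i(z,\varepsilon))$. Each also satisfies $\varepsilon D^{-3}\ge cg^{-2}$. Averaging over these pairs,

$$K\,1_{\rm good}\le C\int_{E\cap J_r}\int_0^r\big(1+k_i(z,\varepsilon)\big)\frac{\varepsilon}{D^3}\,d\varepsilon\,dz.$$

Integrate in time and apply (6):

$$\mathbb E\int_0^\tau1_{\rm good}\,dA\le C\,\omega(r)\int_{J_r}\Lambda\le C\,\omega(r)\,r=o(r).$$

Thus $\mathbb EA_\tau=o(r)$, which contradicts (10). ∎

This proof uses the equation only in a ball where, by (4), collisions automatically take zero time. So no convention for the value of the drift at collisions restores existence.

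### Proof of Theorem 4

(a) There are no sticky configurations, and each $Z_i$ is empty. Apply Theorems 2 and 3.

(b) For identical particles, the $F_j$ in a cluster coincide. So at a sticky configuration, (3) forces $K_{jn}=0$ within each cluster.

Let $z$ be the location of such a cluster, and let $a<z<a'$. By (A1), $H(a,a')/(a'-a)$ is a lower bound for the force between any two distinct points near $z$. Hence $H(a,a')=0$. By continuity and symmetry, $H(z,\cdot)\equiv0$. Thus $z\in G$ and $\bar F_I=b(z)$.

If $b$ has no zero in $G$, then (T) holds with $N=G$. Theorem 2 now gives sufficiency.

The integral condition is necessary by Theorem 3. Finally, suppose that $b(z)=0$ for some $z\in G$. Then $K_{ij}(z,\dots,z)=0$ for all $i<j$, so the constant process $(z,\dots,z)$ solves (2). By Theorem 1, any solution of (1) from this point would be constant. This is impossible, since a solution lies in $W$ for almost every $t$. ∎

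## 7. Proof of Theorem 5

We apply McKean's argument to the cluster variance $S$, a quantity also used in [CL2]. While $X\in W$ is near $\xi$, the drift of $S$ is $P+2\sum_{j\in I}u_jF_j$, and $d\langle S\rangle=4QS\,dt$. So the drift of $\log S$ is $\Theta/S$, where

$$\Theta=P-2Q+2\sum_{j\in I}u_jF_j.$$

In case (b), with sums taken inside $I$,

$$\sum_j u_jF_j=\frac1m\sum_{j<n}(x_n-x_j)(F_n-F_j)\ge-CS.$$

Thus $\Psi=\log S$ has drift at least $-C$.

In case (a), we may assume $a\le\frac12$. Since the $F_j$ are bounded near $\xi$, we have $\Theta\ge-CS^a$. Fix $0<\gamma<a$. Close enough to $\xi$, the drift of $S^\gamma$ is

$$\gamma S^{\gamma-1}\Big((1-\gamma)\Theta+\gamma\Big(P+2\sum_j u_jF_j\Big)\Big)\ge cS^{\gamma-1}.$$

This dominates $CS^{a-1}$. So $\Psi=\log S+S^\gamma$ has nonnegative drift near $\xi$.

In both cases, choose a bounded open neighbourhood $U_\xi$ on which the bound holds. Start at a rational time at which $X\in U_\xi\cap W$. Until $X$ leaves this set, $\Psi+Ct$ is a local submartingale, bounded above on bounded time intervals. Almost surely it does not tend to $-\infty$ in finite time. So $X$ does not leave the set through $\{S=0\}$.

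There are finitely many collision patterns. Cover the configurations of each pattern by countably many sets $U_\xi$, with $\xi$ of the same pattern.

Suppose that a collision occurs at a positive time. The non-collision times form an open dense set. Hence some collision time $T$ is immediately preceded by an interval without collisions. Choose $U_\xi\ni X(T)$ from the cover for the pattern of $X(T)$. Starting from a rational time close enough to $T$, the process leaves $U_\xi\cap W$ through $\{S=0\}$. This is a countable union of null events. ∎

## 8. Comparison and examples

**The theorem of [GM].** Condition (A2) implies (P$_i$). In a sticky configuration, the $K_{jn}$ within a cluster are finite by (3). So all $\sigma_j$ and $H_{jn}$ of the cluster vanish, and (A4) gives (T) with a countable $N$. Thus Theorem 2 contains the well-posedness statement of [GM], without (A3) or (A5).

For non-collision, sum (A2) over the pairs in $I$ and use $u_j^2\le(1-1/m)S$. This gives

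$$P-2Q\ge(m-1)\Big(\frac12-\frac1m\Big)\sum_{j\in I}\sigma_j^2-CS\ge-CS.$$

So Theorem 5(a) applies, under (A2) alone, at every cluster with $P(\xi)>0$.

The remaining clusters lie at the degenerate points of (A4). There, (A3) gives the following for $j<k$ in $I$:

* $K_{kn}\le K_{jn}+C(x_k-x_j)$ if $n$ lies above $I$;
* $K_{nj}\le K_{nk}+C(x_k-x_j)$ if $n$ lies below $I$.

Together with (A5), these imply condition (b) when the $b_j$ are Lipschitz or nondecreasing. That is the assumption made in the non-collision proof of [GM, §4.2].

For identical particles with locally Lipschitz $b$ and $H$, the inequality for $F$ in (b) is automatic. So (A3) is not needed at all in that case.

**The conditions of [M].** Positivity of $H$ at collisions implies (P$_i$) and excludes sticky configurations. In the degenerate regime, (D1) implies (P$_i$).

Condition (D3) also excludes sticky configurations. It asks, when the clusters feel no noise, for a vector $u$ with $u\cdot F>0$ that is supported on the clusters and is nondecreasing with zero sum on each. But (3) and summation by parts give $u\cdot F\le0$.

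So, under our standing assumptions, Theorem 2 covers both regimes, without (D2) or equality of variances.

**Example 1: repulsion vanishing on a closed set.** Let $\sigma\equiv1$, $b\equiv0$, and $H(x,y)=\min_{[x,y]}h$ for $x\le y$, where $h\ge0$ is bounded and continuous. Then (A1) holds, and the integral test holds at $z$ exactly when $h(z)>0$. Therefore

$$\text{(1) is well posed}\iff h>0\text{ almost everywhere.}$$

Thus $h$ may vanish on the ternary Cantor set, but not on a Cantor set of positive measure. A single zero of $h$ already violates the hypotheses of [GM] and [M].

**Example 2: $H$ vanishing at every collision.** For kernels $H(x_i,x_j)$ that are locally Lipschitz off the diagonal, (S3) holds as soon as (A1) holds for short intervals. Indeed, when an interval is enlarged continuously, the force first does not increase, and afterwards varies in a Lipschitz way.

This applies to $H(x,y)=\big(\log(e+1/|x-y|)\big)^{-a}$ with $a>0$. For $\sigma\equiv1$ and $b\equiv0$, the system is well posed if and only if $a\le1$.

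**Example 3: squared Bessel and Jacobi systems.** For $\sigma=2\sqrt{|x|}$ and $H=\kappa(|x|+|y|)$, the set $G$ is empty. Theorem 4(b) recovers the well-posedness theorem of [LMS] and extends it to every Lipschitz drift $b$.

Now take

$$\sigma=2\sqrt{|x(1-x)|},\qquad H=\beta\big(|x(1-y)|+|y(1-x)|\big),\qquad b=\beta\big(q-(q+r)x\big).$$

Let $0<y-x<1$. The force $K=H/(y-x)$ equals $\beta$ if $[x,y]$ contains $0$ or $1$. Otherwise,

$$\partial_yK=-\frac{2\beta|x(1-x)|}{(y-x)^2},\qquad\partial_xK=\frac{2\beta|y(1-y)|}{(y-x)^2}.$$

So (S3) holds by the remark in Example 2. Condition (P$_i$) is clear, and $K\ge\beta$ excludes sticky configurations. Hence this Jacobi system on $\mathbb R$ is well posed for all $\beta>0$ and all real $q,r$. The result in [GM] requires $\beta\ge1$ and $q\wedge r\ge p-1$.

**Example 4: nearest neighbours.** Let $b\equiv0$ and $H_{i,i+1}=\gamma>0$, with all other $H_{ij}=0$. By Theorem 2, the system is well posed for every $\gamma>0$.

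Suppose that $\sigma_i^2\le2\gamma$ for all $i$. For $m=2$, we have $P-2Q=2\gamma-\frac12(\sigma_i^2+\sigma_{i+1}^2)\ge0$. For $m\ge3$, we have $P\ge4\gamma\ge2Q$. By Theorem 5, there are no collisions.

In particular, if $|\sigma_i|\le1$, then $\gamma\ge\frac12$ suffices for every $p$. Non-collision was proved in [GM] for $p=3$ and $\gamma\ge\frac34$, and a $p$-dependent sufficient condition was conjectured there. The constant $\frac12$ is optimal, because it is the threshold when $\sigma_i\equiv1$ [L].

**Example 5: (S3) cannot be replaced by Lipschitz continuity of $H$.** Let $p=2$, $\sigma\equiv0$ and $b\equiv\frac12$. Put $s=x+y$, $g=|y-x|$ and

$$H=\max\big(|s|/2,\ 3g/2-|s|\big).$$

All hypotheses of Theorem 2 other than (S3) hold. The system reads $s'=1$, $g'=2H/g$. From the origin it has the two solutions $(s,g)=(t,t)$ and $(s,g)=(t,2t)$.
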